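\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amssymb}
\usepackage{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=red,urlcolor=blue]{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\FF}{\mathcal F}
\newcommand{\one}{\mathbf 1}
\newcommand{\cE}{\mathcal E}
\newcommand{\eps}{\varepsilon}

\title[A short proof of recurrence and the range law for M(2,1,2)]
{A short proof of recurrence and the range law for the balanced excited
random walk M(2,1,2)}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Qin recently proved that the balanced excited random walk $M(2,1,2)$ is
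recurrent and that its range is asymptotic to $\pi n/\log n$, almost surely
and in every $L^p$ with $1\le p<\infty$. We give a short and elementary proof
of both statements, based on one martingale identity for the truncated Green
function of simple random walk. Qin also proved recurrence in balanced cookie
environments whose positive and negative budgets sum to less than
$1+1/(2\pi+1)$. Our proof needs no such threshold: any finite budget suffices.
\end{abstract}
\maketitle

\section{Introduction}

Let $e_1=(1,0)$ and $e_2=(0,1)$, and let $S=(S_n)_{n\ge0}$ move on $\ZZ^2$
from $S_0=0$ by the following rule. If the current vertex has not been visited
before, the next increment is uniform on $\{\pm e_1\}$. Otherwise it is
uniform on $\{\pm e_1,\pm e_2\}$. This is the walk $M(2,1,2)$, and
\[
 R_n=\bigl|\{S_0,\ldots,S_{n-1}\}\bigr|
\]
is its range. We give a short proof of the following theorem of Qin
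\cite[Theorem 1.1]{Qin}.

\begin{theorem}\label{thm:m212}
With probability one, $M(2,1,2)$ visits each vertex of $\ZZ^2$ infinitely many
times. Its range satisfies
\begin{equation}\label{eq:range}
 \frac{\log n}{n}R_n\longrightarrow\pi
 \qquad\text{a.s. and in }L^p\text{ for all }1\le p<\infty.
\end{equation}
\end{theorem}

For planar simple random walk, the limit $\pi$ goes back to Dvoretzky and
Erd\H os \cite{DE}.

The walk belongs to a family $M(d,d_1,d_2)$ on $\ZZ^d$, in which first
departures use the first $d_1$ coordinates and later departures use the last
$d_2$. The family is a driftless variant of the excited random walk of
Benjamini and Wilson \cite{BW}. It is due to Benjamini, Kozma and Schapira
\cite{BKS} when $d_1+d_2=d$, and to Camarena, Panizo and Ram\'irez \cite{CPR}
when $d_1+d_2>d$. These two papers, together with those of Peres, Schapira and
Sousi \cite{PSS}, Peres and Qin \cite{PQ} and Qin \cite{Qin3}, establish
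transience in all cases with $d\ge3$. In the plane, Angel, Holmes and
Ram\'irez \cite{AHR} bounded the range of $M(2,1,1)$, whose recurrence is
open. The proof in \cite{Qin} is the only earlier proof of
Theorem \ref{thm:m212} known to us.

\subsection{Cookie environments}

We work in the setting of \cite{Qin}; see \cite{KZ} for a survey of cookie
walks. An environment $\eta$ assigns to each $z\in\ZZ^2$ a stack of cookies
$\beta_{z,1},\beta_{z,2},\ldots\in[-1,1]$. Let $\FF_n=\sigma(S_0,\ldots,S_n)$,
and put $b_n=\beta_{z,j}$ if the walk makes its $j$-th visit to $z$ at time
$n$. Under $\PP_x^\eta$, the walk starts at $x$ and
\begin{equation}\label{eq:law}
 \PP_x^\eta(S_{n+1}=S_n\pm e_1\mid\FF_n)=\frac{1+b_n}4,\qquad
 \PP_x^\eta(S_{n+1}=S_n\pm e_2\mid\FF_n)=\frac{1-b_n}4
\end{equation}
for each choice of sign. Let $\cE_K$ be the set of environments with
\[
 \sum_{j\ge1}|\beta_{z,j}|\le K\qquad\text{for all }z\in\ZZ^2.
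\]
Given $\FF_n$, the walk $(S_{n+k})_{k\ge0}$ is of the same type, in the
environment from which the used cookies have been removed. This environment is
still in $\cE_K$. We refer to this fact as the \emph{restart property}.

\begin{theorem}\label{thm:main}
Let $K<\infty$, $\eta\in\cE_K$ and $x\in\ZZ^2$. Then, $\PP_x^\eta$-almost
surely, each vertex is visited infinitely many times.
\end{theorem}

In \cite[Theorem 1.2]{Qin}, the same conclusion is obtained when the positive
cookies in each stack sum to at most $A$, the negative ones sum to at least
$-B$, and $A+B<1+1/(2\pi+1)$. Taking $K=A+B$ shows that
Theorem \ref{thm:main} contains that result and removes its threshold. The
stack $(1,0,0,\ldots)$ at every vertex gives the recurrence in
Theorem \ref{thm:m212}.

The quantitative input for Theorem \ref{thm:main} is a bound on the
\emph{signed} excitation.

\begin{proposition}\label{prop:signed}
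For all $\eta\in\cE_K$, $x\in\ZZ^2$ and $m\ge2$,
\[
 \Bigl|\EE_x^\eta\sum_{j<m}b_j\Bigr|\le C_K\frac m{\log m}.
\]
\end{proposition}

\subsection{Proof strategy}

Three ingredients come from \cite{Qin}. The first is to evaluate a potential
of the consumed cookies at the position of the walker. The second is the key
observation that the anisotropic part of its drift sums to a quadratic form,
which Parseval's identity controls. The third is the scheme of combining a
local excitation bound with the budgets to get a uniform hitting probability,
and then applying L\'evy's zero--one law. All of these are proved here in the
form we need. The proof is shortened by three changes.

First, our kernel is the Green function $g$ truncated at time $m$, in place of
the potential kernel. The total excitation, multiplied by
$g(0)\sim\pi^{-1}\log m$, then appears as a term of an exact identity
(Lemma \ref{lem:identity}). The expectation of this identity gives
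Proposition \ref{prop:signed}, and Azuma's inequality applied to it gives
\eqref{eq:range}. This replaces the expansion of the potential kernel, the
packing inequality, and the moment and displacement bounds of \cite{Qin}.

Second, we observe the walk at multiples of a fixed time $m$. The covariance
of an $m$-step increment depends only on the expected signed excitation. Hence
the two signs need not be separated, and $\sum_j|b_j|$ need not be estimated.

Third, we use a bounded submartingale built from $(2|z|^2-1)^{-\eps}$, with
$\eps$ a large multiple of $1/\log m$. At distance at least $m^3$ from the
origin, the convexity gained from $\eps$ outweighs the anisotropy. Closer to
the origin we compensate for each cookie as it is used, and this costs only a
factor $\exp(CK\eps\log m)$, which does not depend on $m$. No sharp constant
is required, and so no threshold arises.

Inverse powers are standard Lyapunov functions \cite{MPW}. They are used to
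prove transience of self-interacting walks in \cite{PPS} and, with a
scale-dependent exponent, in \cite{Qin3}. Compensating for the cookies already
used is familiar from Zerner's work in one dimension \cite{Zerner}. We do not
reprove the auxiliary estimates of \cite{Qin}, namely its bounds on the
absolute excitation and the range in cookie environments, and its rates for
the mean and the $L^1$ error in \eqref{eq:range}. The theorems do not need
them.

Sections \ref{sec:green} and \ref{sec:excitation} establish the identity.
Section \ref{sec:range} proves \eqref{eq:range}, and
Section \ref{sec:recurrence} proves Theorem \ref{thm:main}.
Section \ref{sec:extensions}, which is not needed for either theorem, treats
stacks with bounded partial sums.

We write $|z|$ for the Euclidean norm of $z=(z_1,z_2)$, $\delta_z$ for the
indicator of $\{z\}$, and $*$ for convolution on $\ZZ^2$. The positive
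constants $c,C$ and those implicit in $O(\cdot)$ are absolute, while $C_K$
depends only on $K$. Their values may differ between occurrences. The
martingale theorems we use can be found in \cite{Williams}.

\section{Green function estimates}\label{sec:green}

For a function $f$ on $\ZZ^2$, let $P_if(z)=\frac12(f(z+e_i)+f(z-e_i))$. Put
$P=(P_1+P_2)/2$ and $D=(P_1-P_2)/2$, so that \eqref{eq:law} reads
\[
 \EE[f(S_{n+1})\mid\FF_n]=(P+b_nD)f(S_n).
\]
Let $p_k=P^k\delta_0$ be the law of planar simple random walk after $k$ steps.
For an integer $m\ge2$, define $g=\sum_{k<m}p_k$. This function is nonnegative
and finitely supported, and
\begin{equation}\label{eq:green}
 \sum_zg(z)=m,\qquad Pg=g-\delta_0+p_m.
\end{equation}
By the symmetries of the lattice, $Dg$ is even and $Dg(0)=0$.

\begin{lemma}\label{lem:green}
For all $e,e'\in\{\pm e_1,\pm e_2\}$,
\begin{equation}\label{eq:basic}
 g(0)=\frac{\log m}\pi+O(1),\qquad \max_zp_m(z)\le\frac Cm,\qquad
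 \sum_z|g(z+e)-g(z+e')|\le C\sqrt m.
\end{equation}
For every finitely supported $\mu:\ZZ^2\to\RR$,
\begin{equation}\label{eq:form}
 \Bigl|\sum_{z,w}\mu(z)\mu(w)Dg(z-w)\Bigr|\le2\sum_z\mu(z)^2.
\end{equation}
\end{lemma}

\begin{proof}
In the coordinates $(z_1+z_2,z_1-z_2)$, a simple random walk step is uniform
on $\{\pm1\}^2$. Hence $p_k(z)=q_k(z_1+z_2)q_k(z_1-z_2)$, where $q_k$ is the
$k$-step law of simple random walk on $\ZZ$. Stirling's formula gives
$q_{2k}(0)^2=(\pi k)^{-1}+O(k^{-2})$ and $\max q_k\le C/\sqrt{k+1}$, and the
first two estimates follow. In the same coordinates, $e-e'$ has entries in
$\{0,\pm2\}$. Since binomial coefficients are unimodal,
\[
 \sum_z|p_k(z+e)-p_k(z+e')|\le2\sum_{u\in\ZZ}|q_k(u+2)-q_k(u)|=4\max q_k.
\]
Summing over $k<m$ gives the third estimate.

Let $\phi(\xi)=(\cos\xi_1+\cos\xi_2)/2$. The Fourier transform of $Dg$ is
$\frac12(\cos\xi_1-\cos\xi_2)\sum_{k<m}\phi^k$. As
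$\frac12|\cos\xi_1-\cos\xi_2|\le1-\phi$, its modulus is at most
$|1-\phi^m|\le2$. Now \eqref{eq:form} follows from Parseval's identity.
\end{proof}

\section{The uniform excitation estimate}\label{sec:excitation}

Fix $m\ge2$, an environment and a starting point. Define
\[
 \mu_n=\sum_{j<n}b_j\delta_{S_j},\qquad
 \Phi_n=(g*\mu_n)(S_n),\qquad
 Q_n=\sum_{z,w}\mu_n(z)\mu_n(w)Dg(z-w),
\]
and let $M_n=\sum_{j<n}\bigl(\Phi_{j+1}-\EE[\Phi_{j+1}\mid\FF_j]\bigr)$, which
is a martingale with $M_0=0$. For $\eta\in\cE_K$ we have $|\mu_j(z)|\le K$ for
all $j$ and $z$. This is the only property of the environment used in this
section.

\begin{lemma}\label{lem:identity}
For every $n\ge1$,
\begin{equation}\label{eq:identity}
 g(0)\sum_{j<n}b_j
 =\sum_{j<n}(\mu_{j+1}-p_m*\mu_{j+1})(S_j)+\Phi_n-\tfrac12Q_n-M_n.
\end{equation}
If $|\mu_j(z)|\le K$ for all $j$ and $z$, then
\begin{equation}\label{eq:terms}
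 |\Phi_n|\le Km,\qquad |Q_n|\le2K^2R_n,\qquad |M_n-M_{n-1}|\le CK\sqrt m.
\end{equation}
\end{lemma}

\begin{proof}
Since $\mu_{j+1}=\mu_j+b_j\delta_{S_j}$ is $\FF_j$-measurable,
\[
 \EE[\Phi_{j+1}\mid\FF_j]=(Pg*\mu_{j+1})(S_j)+b_j(Dg*\mu_{j+1})(S_j).
\]
By \eqref{eq:green}, the first term on the right equals
\[
 \Phi_j+g(0)b_j-(\mu_{j+1}-p_m*\mu_{j+1})(S_j).
\]
The second equals $\frac12(Q_{j+1}-Q_j)$, because $Dg$ is even and vanishes at
$0$. Summing over $j<n$ gives \eqref{eq:identity}.

The first bound in \eqref{eq:terms} follows from $\sum_zg(z)=m$. The second
follows from \eqref{eq:form}, as the support of $\mu_n$ has at most $R_n$
points. Finally, $|M_n-M_{n-1}|$ is at most the largest difference between the
values of $g*\mu_n$ at two neighbours of $S_{n-1}$. This difference is at most
$CK\sqrt m$ by \eqref{eq:basic}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:signed}]
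Take expectations in \eqref{eq:identity} with $n=m$. Each of the $m$ summands
on the right has modulus at most $2K$, and $R_m\le m$. Hence
\[
 g(0)\Bigl|\EE\sum_{j<m}b_j\Bigr|\le(3K+K^2)m.
\]
By \eqref{eq:basic} and $g(0)\ge1$, we have $g(0)\ge c\log m$.
\end{proof}

\section{The range of M(2,1,2)}\label{sec:range}

\begin{proposition}\label{prop:range}
For the walk $M(2,1,2)$, all sufficiently large $n$ and all $t>0$,
\begin{equation}\label{eq:tail}
 \PP\Bigl(\Bigl|\frac{\log n}nR_n-\pi\Bigr|>t\Bigr)
 \le2\exp\bigl(-ct^2\sqrt{\log n}\bigr).
\end{equation}
Consequently, \eqref{eq:range} holds.
\end{proposition}

\begin{proof}
Fix a large $n$ and apply Lemma \ref{lem:identity} with $K=1$ and
$m=\lceil n/\sqrt{\log n}\,\rceil$. Here $\mu_{j+1}$ is the indicator of
$\{S_0,\ldots,S_j\}$. Thus $\sum_{j<n}b_j=R_n$ and $\mu_{j+1}(S_j)=1$, and
\eqref{eq:basic} gives $0\le p_m*\mu_{j+1}\le CR_n/m$ for $j<n$. Also
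$g(0)=\pi^{-1}\log n+O(\log\log n)$. Therefore \eqref{eq:identity} and
\eqref{eq:terms} yield
\[
 \Bigl|\frac{\log n}\pi R_n-n\Bigr|\le C\sqrt{\log n}\,R_n+m+|M_n|.
\]
Put $Y=(\log n)R_n/(\pi n)$. Dividing by $n$, we get
$|Y-1|\le C(Y+1)/\sqrt{\log n}+|M_n|/n$. Since $Y+1\le|Y-1|+2$, it follows for
large $n$ that
\[
 |Y-1|\le\frac C{\sqrt{\log n}}+\frac{2|M_n|}n.
\]
The increments of $M$ are bounded by $C\sqrt m$, so Azuma's inequality gives
\[
 \PP(|M_n|\ge un)\le2\exp(-cu^2n/m),\qquad u>0.
\]
This proves \eqref{eq:tail} for $t\ge C/\sqrt{\log n}$. For smaller $t$, the
right-hand side of \eqref{eq:tail} exceeds $1$ when $n$ is large.

Integrating \eqref{eq:tail} against $pt^{p-1}\,dt$ gives convergence in $L^p$.
For fixed $t$, the bound is summable along $n_k=\lceil e^{\sqrt k}\rceil$, so
the Borel--Cantelli lemma gives almost sure convergence along $(n_k)$. This
extends to the whole sequence, because $R_n$ is nondecreasing and
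$n_{k+1}/n_k\to1$.
\end{proof}

\section{Recurrence}\label{sec:recurrence}

Let $U=\{0,\pm e_1,\pm e_2\}$ and $0<\eps\le1$. For $z\in\RR^2$ with
$|z|\ge1$, put
\[
 \psi(z)=\log(2|z|^2-1),\qquad f(z)=e^{-\eps\psi(z)},\qquad
 \omega(z)=\frac{4(z_2^2-z_1^2)}{(2|z|^2-1)^2},
\]
and set $\omega(0)=0$. Then $0<f\le1$ and $|\omega(z)|\le4|z|^{-2}$.

The first lemma bounds the effect of a single cookie. Its case $b=0$ comes
from the superharmonicity of $\log(|z|^2-\frac12)$, a known device for proving
P\'olya's theorem; see \cite[Chapter 2]{Popov} for proofs of this kind.

\begin{lemma}\label{lem:step}
For $z\in\ZZ^2\setminus U$ and $|b|\le1$, we have
$(P+bD)f(z)\ge e^{-\eps b\omega(z)}f(z)$.
\end{lemma}

\begin{proof}
We compute
\[
 (2|z+e_1|^2-1)(2|z-e_1|^2-1)=(2|z|^2+1)^2-16z_1^2
 =(2|z|^2-1)^2(1+2\omega(z)).
\]
Hence $P_1\psi-\psi=\frac12\log(1+2\omega)\le\omega$ at $z$. Exchanging the
coordinates gives $P_2\psi-\psi\le-\omega$. Since
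$P+bD=\frac{1+b}2P_1+\frac{1-b}2P_2$, we obtain
$(P+bD)\psi(z)\le\psi(z)+b\omega(z)$. Now apply Jensen's inequality.
\end{proof}

The second lemma treats $m$ consecutive steps far from the origin.

\begin{lemma}\label{lem:block}
For $\eta\in\cE_K$, $m\ge2$ and $z\in\ZZ^2$ with $|z|\ge m^3$,
\begin{equation}\label{eq:block}
 \EE_z^\eta f(S_m)-f(z)\ge
 \frac{\eps mf(z)}{|z|^2}\Bigl(\eps-\frac{C_K}{\log m}\Bigr).
\end{equation}
\end{lemma}

\begin{proof}
Let $X=S_m-z$ and $\theta=\EE\sum_{j<m}b_j$. The steps are martingale
differences, and each changes only one coordinate. So \eqref{eq:law} gives
\[
 \EE X=0,\qquad \EE X_1X_2=0,\qquad
 \EE X_1^2=\frac{m+\theta}2,\qquad \EE X_2^2=\frac{m-\theta}2.
\]
Also $|X|\le m\le|z|/4$. Within distance $|z|/4$ of $z$, we have $f\le Cf(z)$,
and the derivatives of $\psi$ of order $k\in\{1,2,3\}$ are $O(|z|^{-k})$.
Those of $f=e^{-\eps\psi}$ are therefore $O(\eps f(z)|z|^{-k})$. By Taylor's
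formula,
\[
 \EE f(S_m)-f(z)\ge\frac m4\Delta f(z)
 -C\eps f(z)\Bigl(\frac{|\theta|}{|z|^2}+\frac{m^3}{|z|^3}\Bigr),
\]
where $\Delta$ is the Laplacian of $\RR^2$. Direct differentiation gives
\[
 \Delta f(z)=\frac{16\eps^2|z|^2+8\eps}{(2|z|^2-1)^2}f(z)
 \ge\frac{4\eps^2f(z)}{|z|^2}.
\]
Finally, $|\theta|\le C_Km/\log m$ by Proposition \ref{prop:signed}, and
$m^3/|z|\le1\le m/\log m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\tau=\inf\{n\ge0:S_n\in U\}$. We first show that there is
$\Gamma=\Gamma(K)\in[1,\infty)$ such that
\begin{equation}\label{eq:hit}
 \PP_x^\eta(\tau<\infty)\ge1/\Gamma
 \qquad\text{for all }x\in\ZZ^2\text{ and }\eta\in\cE_K.
\end{equation}
We may assume $x\notin U$. Then $|S_n|\ge1$ for $n\le\tau$.

Let $\gamma\ge1$ be at least the constant $C_K$ in \eqref{eq:block}. Take an
integer $m\ge e^\gamma$, put $\eps=\gamma/\log m$, and define
\[
 W_n=\exp\Bigl(\eps\sum_{k<n}|b_k\omega(S_k)|\one_{\{|S_k|<2m^3\}}\Bigr),
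 \qquad Z_n=W_{n\wedge\tau}f(S_{n\wedge\tau}).
\]
The cookies used at any one vertex have total absolute strength at most $K$,
so
\begin{equation}\label{eq:W}
 W_n\le\exp\Bigl(\eps K\sum_{|z|<2m^3}|\omega(z)|\Bigr)
 \le\exp(CK\eps\log m)=e^{CK\gamma}=:\Gamma.
\end{equation}

We claim that $(Z_{im})_{i\ge0}$ is a submartingale for $(\FF_{im})_{i\ge0}$.
Condition on $\FF_{im}$. If $\tau\le im$, then $Z$ has stopped. Otherwise
there are two cases.
\begin{itemize}
\item[(a)] If $|S_{im}|<m^3$, then $|S_n|<2m^3$ for $im\le n<(i+1)m$. Since
$W_{n+1}$ is $\FF_n$-measurable, Lemma \ref{lem:step} gives
$\EE[Z_{n+1}\mid\FF_n]\ge Z_n$ for each such $n$.
\item[(b)] If $|S_{im}|\ge m^3$, the walk cannot reach $U$ in the next $m$
steps. Lemma \ref{lem:block}, the restart property and the choice of $\eps$
give $\EE[f(S_{(i+1)m})\mid\FF_{im}]\ge f(S_{im})$. Moreover, $W$ is
nondecreasing.
\end{itemize}
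In both cases $\EE[Z_{(i+1)m}\mid\FF_{im}]\ge Z_{im}$, as claimed.

This submartingale takes values in $[0,\Gamma]$, so it converges almost surely
and in $L^1$ to a limit $Z_\infty$. By \eqref{eq:law}, the sum of the two
coordinates of $S$ is a simple random walk on $\ZZ$. Hence $(S_{im})_{i\ge0}$
is almost surely unbounded. Since $f$ tends to zero at infinity, $Z_\infty=0$
almost surely on $\{\tau=\infty\}$. Therefore
\[
 (2|x|^2-1)^{-\gamma/\log m}=Z_0\le\EE Z_\infty
 \le\Gamma\,\PP_x^\eta(\tau<\infty).
\]
The right-hand side does not depend on $m$, and letting $m\to\infty$ proves
\eqref{eq:hit}.

Let $E_N$ be the event that $S_n\notin U$ for all $n\ge N$. By \eqref{eq:hit}
and the restart property, $\PP(E_N\mid\FF_n)\le1-1/\Gamma$ for $n\ge N$.
L\'evy's zero--one law says that these conditional probabilities converge
almost surely to $\one_{E_N}$. Thus $\PP(E_N)=0$ for all $N$, and almost
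surely some vertex of $U$ is visited infinitely often.

If a vertex $z$ is visited infinitely often and $w$ is a neighbour of $z$,
then
\[
 \sum_n\PP(S_n=z,\ S_{n+1}=w\mid\FF_n)
 =\sum_{j\ge1}\frac{1\pm\beta_{z,j}}4=\infty,
\]
where the sign depends on the direction of $w-z$. By L\'evy's conditional
Borel--Cantelli lemma, $w$ is then almost surely visited infinitely often too.
The theorem follows because $\ZZ^2$ is connected.
\end{proof}

\section{Extensions}\label{sec:extensions}

With one change, the proof also covers stacks that are not absolutely
summable. The next statement contains Propositions 6.1 and 6.2 of \cite{Qin}.
The first of these requires all partial sums to lie in a common interval of
length less than $1$.

\begin{proposition}\label{prop:partial}
The conclusion of Theorem \ref{thm:main} holds whenever
$\sup_{z,\ell}\bigl|\sum_{j\le\ell}\beta_{z,j}\bigr|<\infty$.
\end{proposition}

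\begin{proof}
Choose $K$ so that every sum of consecutive cookies in a stack has modulus at
most $K$. This condition survives the removal of used cookies and implies
$|\mu_n|\le K$. Hence Proposition \ref{prop:signed} and Lemma \ref{lem:block}
remain valid. Repeat the proof of Theorem \ref{thm:main} with
\[
 W_n=\exp\Bigl(\eps\sum_{k<n}b_k\tilde\omega(S_k)\Bigr),\qquad
 \tilde\omega(z)=\omega(z)\min\bigl\{1,(3-|z|/m^3)_+\bigr\}.
\]
The sum in the exponent is $\sum_z\mu_n(z)\tilde\omega(z)$, so
$W_n\le e^{CK\gamma}$ as in \eqref{eq:W}. Case (a) is unchanged, since
$\tilde\omega(z)=\omega(z)$ for $|z|\le2m^3$.

In case (b), restart the walk at $z=S_{im}$. Within distance $m$ of $z$, the
function $\tilde\omega$ is $O(|z|^{-2})$ and has Lipschitz constant
$O(|z|^{-3})$, while $f=f(z)(1+O(m/|z|))$. Thus
\[
 f(S_m)\sum_{k<m}b_k\tilde\omega(S_k)
 =f(z)\Bigl(\tilde\omega(z)\sum_{k<m}b_k+O(m^2|z|^{-3})\Bigr).
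\]
From $e^u\ge1+u$, Proposition \ref{prop:signed} and $|z|\ge m^3$, we get
\[
 \EE[W_mf(S_m)]\ge\EE f(S_m)-\frac{\eps mf(z)}{|z|^2}\cdot\frac{C_K}{\log m}.
\]
By \eqref{eq:block}, this is at least $f(z)$ if $\gamma$ is large enough in
terms of $K$. The rest of the proof is unchanged, since
$\sum_j(1\pm\beta_{z,j})$ still diverges.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AHR} O. Angel, M. Holmes and A. Ram\'irez,
Balanced excited random walk in two dimensions,
\emph{Ann. Probab.} \textbf{51} (2023), 1421--1448.

\bibitem{BKS} I. Benjamini, G. Kozma and B. Schapira,
A balanced excited random walk,
\emph{C. R. Math. Acad. Sci. Paris} \textbf{349} (2011), 459--462.

\bibitem{BW} I. Benjamini and D. B. Wilson,
Excited random walk,
\emph{Electron. Comm. Probab.} \textbf{8} (2003), 86--92.

\bibitem{CPR} D. Camarena, G. Panizo and A. F. Ram\'irez,
An overview of the balanced excited random walk,
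in \emph{In and Out of Equilibrium 3}, Progr. Probab. 77, Birkh\"auser, 2021,
207--217.

\bibitem{DE} A. Dvoretzky and P. Erd\H os,
Some problems on random walk in space,
in \emph{Proc. Second Berkeley Symp. Math. Statist. Probab.},
Univ. California Press, 1951, 353--367.

\bibitem{KZ} E. Kosygina and M. P. W. Zerner,
Excited random walks: results, methods, open problems,
\emph{Bull. Inst. Math. Acad. Sin. (N.S.)} \textbf{8} (2013), 105--157.

\bibitem{MPW} M. Menshikov, S. Popov and A. Wade,
\emph{Non-homogeneous Random Walks: Lyapunov Function Methods for
Near-Critical Stochastic Systems}, Cambridge Univ. Press, 2016.

\bibitem{PPS} Y. Peres, S. Popov and P. Sousi,
On recurrence and transience of self-interacting random walks,
\emph{Bull. Braz. Math. Soc.} \textbf{44} (2013), 841--867.

\bibitem{PQ} Y. Peres and S. Qin,
Transience of a balanced excited random walk with vertical motion on return
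visits, arXiv:2611.41119 (2026).

\bibitem{PSS} Y. Peres, B. Schapira and P. Sousi,
Martingale defocusing and transience of a self-interacting random walk,
\emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} \textbf{52} (2016),
1009--1022.

\bibitem{Popov} S. Popov,
\emph{Two-Dimensional Random Walk: From Path Counting to Random
Interlacements}, Cambridge Univ. Press, 2021.

\bibitem{Qin} S. Qin,
Recurrence and range of the balanced excited random walk M(2,1,2),
arXiv:2609.30045 (2026).

\bibitem{Qin3} S. Qin,
Transience of overlapping balanced excited random walks in dimensions at least
three, arXiv:2611.41075 (2026).

\bibitem{Williams} D. Williams,
\emph{Probability with Martingales}, Cambridge Univ. Press, 1991.

\bibitem{Zerner} M. P. W. Zerner,
Multi-excited random walks on integers,
\emph{Probab. Theory Related Fields} \textbf{133} (2005), 98--122.

\end{thebibliography}
\end{document}
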